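\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pS}{p_{\rm S}}
\newcommand{\pK}{p_{\rm K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Blow-up below the Strauss exponent in periodic and random media}
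\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the semilinear wave equation \(\partial_t^2u-\dv(a(x)\nabla u)=|u|^p\) with a uniformly elliptic coefficient that has no limit at infinity.
In three and four space dimensions we prove finite-time blow-up for every \(p\) below the Strauss exponent and all nontrivial compactly supported data whose initial velocity has nonnegative integral.
The result holds for every measurable periodic coefficient and for almost every realization of a class of Gaussian random coefficients.
Blow-up in such media was previously known up to Kato's exponent \((n+1)/(n-1)\), which we exceed in every dimension \(n\ge2\).
The proof rests on a weighted pointwise estimate for a two-scale expansion.
It provides a positive approximate wave of wavelength \(\ell\) that stays accurate until a time \(\ell^\theta\).
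Testing against these waves relates the size of the source at the times \(\ell\) and \(\ell^\theta\), and finitely many iterations of this relation exclude global existence.
\end{abstract}

\section{Introduction}

\subsection{The Strauss problem and related topics}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
 &\partial_t^2u-\dv(a(x)\nabla u)=|u|^p, && t>0,\ x\in\R^n,\\
 &(u,\partial_tu)(0,x)=(u_0,u_1)(x), && x\in\R^n,
\end{aligned}
\right.
\end{equation}
where \(n\ge2\), \(p>1\), and \(a\) is a measurable field of real symmetric matrices with
\begin{equation}\label{eq:elliptic}
        \Lambda^{-1}|\xi|^2\le\xi\cdot a(x)\xi\le\Lambda|\xi|^2
        \qquad(x,\xi\in\R^n).
\end{equation}
We ask for which \(p\) arbitrarily small data blow up when the medium \(a\) is heterogeneous throughout space.
The standard models of such media are periodic and stationary random coefficients.

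For the constant coefficient equation
\begin{equation*}
        \partial_t^2u-\Delta u=|u|^p,
\end{equation*}
the answer is given by the Strauss exponent \(\pS(n)\), the root larger than one of
\[
        (n-1)p^2=(n+1)p+2.
\]
John \cite{John} found the threshold \(\pS(3)=1+\sqrt2\), and Strauss \cite{Strauss} conjectured its value for general \(n\).
Blow-up for \(1<p<\pS(n)\) is due to Glassey \cite{Glassey1} for \(n=2\) and to Sideris \cite{Sideris} for \(n\ge4\).
The endpoint was treated by Schaeffer \cite{Schaeffer}, Yordanov and Zhang \cite{YZ}, and Zhou \cite{Zhou2}.
For small-data global existence above \(\pS(n)\), see \cite{John,Glassey2,Zhou1,GLS}.

For coefficients that approach the identity at infinity, the same exponent appears.
Zhou and Han \cite{ZH} proved subcritical blow-up for compactly supported perturbations.
Wakasa and Yordanov \cite{WY} treated the critical power for exponentially decaying perturbations, and Liu and Wang \cite{LW} considered a class of asymptotically Euclidean manifolds.
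Short range lower order terms are studied in the recent work of Ikeda, Tu and Wang \cite{ITW}.
On the existence side we mention Sogge and Wang \cite{SW}.
These blow-up proofs use positive solutions of the linear equation that are comparable to their Euclidean counterparts for all time; see also Ikeda, Sobajima and Wakasa \cite{ISW}.

Without an assumption at infinity, much less is known.
Kato \cite{Kato} allowed a general elliptic operator and proved nonexistence of global solutions for
\begin{equation*}
        1<p\le\pK(n):=\frac{n+1}{n-1}.
\end{equation*}
The test function method \cite{MP} extends this exponent to many settings, including manifolds under volume growth conditions \cite{MPS}.
To our knowledge, \(\pK(n)\) is the best available exponent for general periodic or random coefficients.
In three dimensions this leaves open the interval \(2<p<1+\sqrt2\).

For the linear equation in such media,
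\begin{equation*}
        \partial_t^2w-\dv(a(x)\nabla w)=0,
\end{equation*}
long waves are approximated by waves in a constant homogenized medium, but only for a limited time.
In periodic media, dispersion affects a wave of length \(\ell\) at times of order \(\ell^3\) \cite{SS,DLS,ALR}.
In random media, the range of validity is limited by the growth of the correctors; see Benoit and Gloria \cite{BG} and Duerinckx, Gloria and Ruf \cite{DGR}.
Hence the thin front that drives the Euclidean blow-up proofs cannot be followed to infinity.

We show that blow-up nevertheless occurs in the whole range \(1<p<\pS(n)\) when \(n=3,4\).
Instead of one front, we use a sequence of fronts of increasing thickness.
The source produced before time \(\ell\) emits a front of thickness \(\ell\), which we follow until a time \(\ell^\theta\).
This front contributes to \(|u|^p\), and the new source emits a front of thickness \(\ell^\theta\).
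If \(\theta\ge p\), the gains of these steps accumulate without bound.

The three-dimensional random case is the most delicate.
First-order correctors give \(\theta=2\), with which our argument reaches only \(p<7/3\).
Second-order correctors grow like \(|x|^{1/2}\).
After subtracting their averages at the scale of the wavelength, we obtain \(\theta=5/2\), which just exceeds \(1+\sqrt2\).
Since we control only the space-time integral of \(|u|^p\), the approximate waves must be positive and their residuals must be functions.
We therefore prove pointwise estimates rather than the usual energy estimates.

\subsection{Main results}

We set \(\la x\ra:=1+|x|\), \(p':=p/(p-1)\), and \(L:=-\dv(a\nabla\,\cdot\,)\).
The ball of radius \(R\) about \(x\) is \(B_R(x)\), and \(B_R:=B_R(0)\).
Repeated indices are summed.
For a matrix field \(\sigma\), we put \((\dv\sigma)_j:=\partial_k\sigma_{jk}\).
The notation \(A\lesssim B\) means \(A\le CB\), where \(C\) may depend on \(n\), \(p\), the medium, the support of the data, and the small parameter \(\delta\) used below.
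We interpret \(n/(n-2)\) as \(\infty\) when \(n=2\).

Blow-up is understood in the sense of the following standard result, proved in Appendix~\ref{app:local}.

\begin{proposition}\label{prop:local}
Let \(p>1\) and \((n-2)p\le n\).
For \((u_0,u_1)\in H^1(\R^n)\times L^2(\R^n)\), problem \eqref{eq:main} has a unique maximal solution
\[
        u\in C([0,T_m);H^1)\cap C^1([0,T_m);L^2).
\]
If \(T_m<\infty\), then \(\norm{u(t)}_{H^1}+\norm{\partial_tu(t)}_{L^2}\to\infty\) as \(t\uparrow T_m\).
If the data are supported in \(\{|x|\le\rho\}\), then
\begin{equation}\label{eq:support}
        \supp u(t)\subset\{|x|\le\rho+\sqrt\Lambda\,t\}.
\end{equation}
\end{proposition}

Our assumption on the medium is deterministic.
It is expressed through the correctors and flux correctors of homogenization theory \cite{JKO,GNO}.

\begin{definition}\label{def:order}
Let \(2\le\theta\le3\).
We say that \(a\) is \emph{of order \(\theta\)} if the following two conditions hold.
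\begin{itemize}
\item[(i)] There are a constant symmetric positive definite matrix \(\bar a\), functions \(\phi_i\in H^1_{\rm loc}\), and skew-symmetric matrix fields \(\sigma_i\) such that, for every \(\delta>0\),
\begin{equation}\label{eq:first}
        a(e_i+\nabla\phi_i)=\bar ae_i+\dv\sigma_i,
        \qquad
        |\phi_i|+|\sigma_i|\le C_\delta\la x\ra^\delta.
\end{equation}
\item[(ii)] There are constant vectors \(c_{ij}\) with
\begin{equation}\label{eq:c}
        (c_{ij}\cdot\xi)\,\xi_i\xi_j=0\qquad(\xi\in\R^n),
\end{equation}
and, for every \(\ell\ge1\), functions \(\psi_{ij}\in H^1_{\rm loc}\) and \(\zeta_i\), vector fields \(b_{ij}\) and \(\eta_i\), and skew-symmetric matrix fields \(\tau_{ij}\), such that
\begin{equation}\label{eq:second}
        a\nabla\psi_{ij}+(a\phi_i-\sigma_i)e_j=c_{ij}+\dv\tau_{ij}+b_{ij},
        \qquad
        \phi_i=\dv\eta_i+\zeta_i,
\end{equation}
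and, for every \(\delta>0\) and with \(C_\delta\) independent of \(\ell\),
\begin{equation}\label{eq:second-bound}
        |\psi_{ij}|+|\tau_{ij}|+|\eta_i|+\ell|b_{ij}|+\ell|\zeta_i|
        \le C_\delta\,\ell^{3-\theta}(\ell+|x|)^\delta.
\end{equation}
\end{itemize}
\end{definition}

For \(\theta=2\), condition (ii) follows from (i): take \(b_{ij}=(a\phi_i-\sigma_i)e_j\), \(\zeta_i=\phi_i\), and let the other quantities vanish.
We define
\begin{equation}\label{eq:pstar}
        p_*(n,\theta):=\min\left\{\pS(n),\ \frac n{n-2},\ \frac{2(n\theta+1)}{(n-1)(\theta+1)}\right\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let \(a\) be of order \(\theta\), and let \(1<p<p_*(n,\theta)\).
Let \((u_0,u_1)\in H^1\times L^2\) have compact support.
\begin{itemize}
\item[(i)] If \(T_m=\infty\), then
\begin{equation}\label{eq:balance}
        \int_0^\infty\int_{\R^n}|u|^p\dd x\dd t=-\int_{\R^n}u_1\dd x.
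\end{equation}
In particular, \(T_m<\infty\) whenever \((u_0,u_1)\ne(0,0)\) and \(\int u_1\dd x\ge0\).
\item[(ii)] Let \((u_0,u_1)=\varepsilon(f,g)\) with \(\int g\dd x>0\).
Then \(T_m\le C\varepsilon^{-K}\) for \(0<\varepsilon\le1\), where \(K=K(n,p,\theta)\) and \(C\) is independent of \(\varepsilon\).
\end{itemize}
\end{theorem}

By a \emph{Gaussian medium} we mean a coefficient \(a(x)=A(G(x))\).
Here \(G\) is a real centered stationary Gaussian field on \(\R^n\) whose covariance is a Schwartz function.
The map \(A\) is smooth with bounded derivatives, and its values are symmetric matrices satisfying \eqref{eq:elliptic}.

\begin{proposition}\label{prop:media}
Every periodic coefficient satisfying \eqref{eq:elliptic} is of order \(3\).
A Gaussian medium is almost surely of order \(2\) for every \(n\ge2\), and of order \(5/2\) for \(n=3\).
\end{proposition}

For \(n=3\) and \(\theta=5/2\), the last entry in \eqref{eq:pstar} is \(17/7>1+\sqrt2\).
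For \(n\ge4\), the minimum is \(n/(n-2)\), which equals \(\pS(4)=2\) when \(n=4\).
We thus obtain the result announced above.

\begin{corollary}\label{cor:strauss}
Let \(n=3\) or \(4\), and let \(a\) be periodic or Gaussian.
Then, almost surely in the Gaussian case, the following holds for every \(1<p<\pS(n)\).
All nontrivial compactly supported data in \(H^1\times L^2\) with \(\int u_1\dd x\ge0\) lead to finite-time blow-up.
\end{corollary}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
 & \(\pK(n)\) & periodic media & Gaussian media & \(\pS(n)\)\\ \hline
\(n=2\) & \(3\) & \(7/2\) & \(10/3\) & \((3+\sqrt{17})/2\)\\
\(n=3\) & \(2\) & \(1+\sqrt2\) & \(1+\sqrt2\) & \(1+\sqrt2\)\\
\(n=4\) & \(5/3\) & \(2\) & \(2\) & \(2\)\\
\(n\ge5\) & \((n+1)/(n-1)\) & \(n/(n-2)\) & \(n/(n-2)\) & \(>n/(n-2)\)
\end{tabular}
\caption{The upper limits of the blow-up ranges given by Theorem~\ref{thm:main} and Proposition~\ref{prop:media}, compared with the exponents of Kato and Strauss}
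\label{tab:exponents}
\end{table}

\begin{remark}
No smallness of the data or of the oscillation of \(a\) is assumed, and periodic coefficients may be discontinuous.
By time reversal, every nontrivial compactly supported solution in Corollary~\ref{cor:strauss} blows up in at least one time direction.
\end{remark}

\begin{remark}
Both classes of media contain the identity matrix.
Hence, by \cite{John,Zhou1}, the exponent \(\pS(n)\) in Corollary~\ref{cor:strauss} cannot be increased.
We do not treat \(p=\pS(n)\), and we do not prove global existence above \(\pS(n)\) in a given nonconstant medium.
For \(n=2\) and \(n\ge5\), the ranges in Table~\ref{tab:exponents} exceed Kato's but fall short of \(\pS(n)\).
\end{remark}

Section~\ref{sec:weighted} contains the weighted estimates and the proof of Proposition~\ref{prop:media}.
In Section~\ref{sec:blowup} we construct the test functions and prove Theorem~\ref{thm:main}.
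The local theory is given in the appendix.

\section{Weighted estimates}\label{sec:weighted}

\subsection{Weighted estimates for the resolvent}

A positive function \(w\) on \(\R^n\) is called \emph{\(\ell\)-admissible} if
\begin{equation}\label{eq:admissible}
        w(x)\le C_w\left(1+\frac{|x-y|}{\ell}\right)^{N}w(y)
        \qquad(x,y\in\R^n)
\end{equation}
for some \(C_w,N\ge0\).
Products of admissible weights are admissible, and so is \((\ell+|x|)^\delta\).
Implicit constants may depend on \(C_w\) and \(N\), but not otherwise on \(w\) or \(\ell\).

\begin{lemma}\label{lem:resolvent}
Let \(w\) be \(\ell\)-admissible, and let \(|R|\le\ell^{-1}w\) and \(|f|\le\ell^{-2}w\).
Then
\begin{equation*}
        (\ell^{-2}+L)z=\dv R+f
\end{equation*}
has a unique solution \(z\in H^1_{\rm loc}\) of polynomial growth, and
\begin{equation}\label{eq:resolvent}
        |z(x)|+\ell^{1-n/2}\norm{\nabla z}_{L^2(B_\ell(x))}\lesssim w(x).
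\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:elliptic} is invariant under dilations, so we may take \(\ell=1\).
If \(R\) and \(f\) have compact support, the Lax--Milgram theorem gives a solution in \(H^1\).
Fix \(x_0\) and test the equation with \(e^{-2\nu|x-x_0|}z\), where \(\nu>0\) is small in terms of \(\Lambda\).
By \eqref{eq:admissible},
\begin{equation}\label{eq:exp-energy}
        \int e^{-2\nu|x-x_0|}\bigl(z^2+|\nabla z|^2\bigr)\dd x
        \lesssim\int e^{-2\nu|x-x_0|}\bigl(|R|^2+f^2\bigr)\dd x
        \lesssim w(x_0)^2.
\end{equation}
The local boundedness theorem \cite[Theorem~8.17]{GT} now gives \eqref{eq:resolvent} at \(x_0\).
For general \(R\) and \(f\), we truncate them and pass to a weak limit in \(H^1_{\rm loc}\).

Finally, let \(z\) be a polynomially growing solution with \(R=0\) and \(f=0\).
By Caccioppoli's inequality, \(\norm{\nabla z}_{L^2(B_s)}\) grows polynomially in \(s\).
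Thus the first inequality in \eqref{eq:exp-energy} remains valid, and \(z=0\).
\end{proof}

\subsection{Weighted estimates for the two-scale expansion}

Let \(a\) be of order \(\theta\), and put \(\bar L:=-\dv(\bar a\nabla\,\cdot\,)\).
For a skew-symmetric field \(\sigma\) and a smooth function \(h\),
\begin{equation}\label{eq:skew}
        \dv(h\dv\sigma)=-\dv(\sigma\nabla h)
\end{equation}
in the sense of distributions.
Together with \eqref{eq:first}, this gives the classical identity
\begin{equation}\label{eq:two-scale}
        L(v+\phi_i\partial_iv)=\bar Lv-\dv\bigl((a\phi_i-\sigma_i)\nabla\partial_iv\bigr).
\end{equation}
The last term is not a function, and we remove it by a further correction.
For a smooth \(v\) with bounded derivatives, let \(Z_\ell[v]\) be the polynomially growing solution of
\begin{equation}\label{eq:Z}
        (\ell^{-2}+L)Z_\ell[v]
        =\dv\bigl((a\phi_i-\sigma_i)\nabla\partial_iv\bigr)+\phi_i\partial_i\bar Lv.
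\end{equation}
It exists by Lemma~\ref{lem:resolvent} and is linear in \(v\).
Adding \eqref{eq:two-scale} and \eqref{eq:Z}, we obtain
\begin{equation}\label{eq:intertwine}
        L\bigl(v+\phi_i\partial_iv+Z_\ell[v]\bigr)
        =(1+\phi_i\partial_i)\bar Lv-\ell^{-2}Z_\ell[v].
\end{equation}

\begin{proposition}\label{prop:Z}
Let \(\ell\ge1\), and let \(w\) be \(\ell\)-admissible.
Assume \(\ell^k|\nabla^kv|\le w\) for \(k=2,3,4\).
Then, for every \(\delta>0\),
\begin{equation*}
        |Z_\ell[v](x)|\lesssim\ell^{1-\theta}(\ell+|x|)^\delta w(x).
\end{equation*}
\end{proposition}

\begin{proof}
Put \(h_{ij}:=\partial_i\partial_jv\) and \(k_i:=\partial_i\bar Lv\).
By \eqref{eq:second},
\[
        (a\phi_i-\sigma_i)\nabla\partial_iv
        =\bigl(c_{ij}+\dv\tau_{ij}+b_{ij}-a\nabla\psi_{ij}\bigr)h_{ij}.
\]
Condition \eqref{eq:c} gives \(c_{ij}\cdot\nabla h_{ij}=0\).
Taking the divergence and using \eqref{eq:skew}, we find
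\[
        \dv\bigl((a\phi_i-\sigma_i)\nabla\partial_iv\bigr)
        =L(\psi_{ij}h_{ij})
        +\dv\bigl((a\psi_{ij}-\tau_{ij})\nabla h_{ij}+b_{ij}h_{ij}\bigr).
\]
The second identity in \eqref{eq:second} gives
\[
        \phi_ik_i=\dv(\eta_ik_i)-\eta_i\cdot\nabla k_i+\zeta_ik_i.
\]
Therefore \(z:=Z_\ell[v]-\psi_{ij}h_{ij}\) solves \((\ell^{-2}+L)z=\dv R+f\), where
\begin{align*}
        R&:=(a\psi_{ij}-\tau_{ij})\nabla h_{ij}+b_{ij}h_{ij}+\eta_ik_i,\\
        f&:=-\eta_i\cdot\nabla k_i+\zeta_ik_i-\ell^{-2}\psi_{ij}h_{ij}.
\end{align*}
Let \(\widetilde w:=\ell^{1-\theta}(\ell+|x|)^\delta w\), which is \(\ell\)-admissible.
From \eqref{eq:second-bound} and the assumption on \(v\),
\[
        |\psi_{ij}h_{ij}|+\ell|R|+\ell^2|f|\lesssim\widetilde w.
\]
Since \(z\) grows at most polynomially, Lemma~\ref{lem:resolvent} gives \(|z|\lesssim\widetilde w\).
\end{proof}

The weight \(w\) is not required to dominate \(v\) itself.
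This matters below, because our waves have a tail outside the light cone on which the derivatives are much smaller than the wave.

\subsection{Correctors in periodic and random media}

A flux corrector \(\tau\) for a divergence-free field \(Q\) is always taken in the usual gauge
\begin{equation}\label{eq:gauge}
        -\Delta\tau_{kl}=\partial_kQ_l-\partial_lQ_k.
\end{equation}
The next lemma turns local \(L^2\) bounds into pointwise bounds.

\begin{lemma}\label{lem:sup}
Let \(Q=a\nabla z+F\) be divergence-free in \(B_2\), where \(z\in H^1(B_2)\) and \(F\) is bounded.
If \(\tau\) satisfies \eqref{eq:gauge} in \(B_2\), then
\[
        \sup_{B_1}\bigl(|z|+|\tau|\bigr)
        \lesssim\norm{z}_{L^2(B_2)}+\norm{\tau}_{L^2(B_2)}+\norm{F}_{L^\infty(B_2)}.
\]
\end{lemma}

\begin{proof}
Normalize the right-hand side to be one.
By the De Giorgi--Nash theorem \cite[Theorem~8.24]{GT}, \(z\) is bounded in \(C^\alpha(B_{7/4})\) for some \(\alpha\in(0,1)\).
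Caccioppoli's inequality gives
\[
        \int_{B_s(x)}|Q|^2\dd y\lesssim s^{n-2+2\alpha}
        \qquad(x\in B_{3/2},\ 0<s\le1/8).
\]
Summing over dyadic \(s\), we obtain
\[
        \int_{B_{3/2}}|x-y|^{1-n}|Q(y)|\dd y\lesssim1\qquad(x\in B_{3/2}).
\]
In \(B_{3/2}\), \(\tau\) differs by a harmonic function from a combination of first derivatives of the Newtonian potential of \(\mathbf 1_{B_{3/2}}Q\).
These derivatives are bounded by the last estimate.
The harmonic function is then bounded in \(L^2(B_{3/2})\), and hence uniformly on \(B_1\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:media}]
\noindent\underline{(i) Periodic media}:
Let \(\E\) denote the average over a period cell.
Let \(\phi_i\) be the periodic solution of \(\dv a(e_i+\nabla\phi_i)=0\) with mean zero, and set \(\bar ae_i:=\E[a(e_i+\nabla\phi_i)]\).
The matrix \(\bar a\) is symmetric and positive definite \cite{JKO}.
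Let \(\sigma_i\) be the periodic solution of \eqref{eq:gauge} with mean zero for \(Q=a(e_i+\nabla\phi_i)\).
Then the identity in \eqref{eq:first} holds.

Next choose a periodic \(\psi_{ij}\) so that
\[
        Q_{ij}:=a\nabla\psi_{ij}+(a\phi_i-\sigma_i)e_j
\]
is divergence-free.
Put \(c_{ij}:=\E Q_{ij}\), and define a periodic \(\tau_{ij}\) by \eqref{eq:gauge} with \(Q=Q_{ij}\).
Let \(\eta_i:=\nabla\Delta^{-1}\phi_i\), \(b_{ij}:=0\), and \(\zeta_i:=0\).
Then \eqref{eq:second} holds.
Two applications of Lemma~\ref{lem:sup} show that \(\phi_i,\sigma_i,\psi_{ij},\tau_{ij}\) are bounded, and \(\eta_i\) is bounded because \(\phi_i\) is.
This gives \eqref{eq:second-bound} with \(\theta=3\).

Property \eqref{eq:c} is a well-known consequence of the symmetry of \(a\), and we recall the computation.
Fix \(\xi\), and write \(\phi=\xi_i\phi_i\), \(\sigma=\xi_i\sigma_i\), \(\psi=\xi_i\xi_j\psi_{ij}\), and \(Q=\xi_i\xi_jQ_{ij}\).
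Gradients with mean zero are orthogonal to divergence-free fields, and \(\xi\cdot\sigma\xi=0\).
Hence
\begin{align}
        \E[\xi\cdot Q]
        &=\E[(\xi+\nabla\phi)\cdot Q]\notag\\
        &=\E[a(\xi+\nabla\phi)\cdot\nabla\psi]
        +\E[\phi\,\xi\cdot a(\xi+\nabla\phi)]-\E[\nabla\phi\cdot\sigma\xi]\notag\\
        &=\E[\phi\,\xi\cdot\dv\sigma]-\E[\nabla\phi\cdot\sigma\xi]=0.
        \label{eq:symmetry}
\end{align}
We used \(\E\phi=0\) in the third equality and an integration by parts in the last.

\medskip
\noindent\underline{(ii) Gaussian media}:
Now \(\E\) is the expectation, and \(\norm{X}_m:=(\E|X|^m)^{1/m}\).
Write \([f](x):=\norm{f}_{L^2(B_1(x))}\).
We quote the following results, which hold for every \(m<\infty\) with constants depending on \(m\).
\begin{itemize}
\item[(R1)] For \(n\ge2\), there are a deterministic symmetric positive definite \(\bar a\) and fields \(\phi_i,\sigma_i\) with stationary, centered, square-integrable gradients that satisfy the identity in \eqref{eq:first} and the gauge \eqref{eq:gauge}.
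Moreover,
\[
        \norm{[(\phi_i,\sigma_i)](x)}_m\lesssim\log^{1/2}(2+|x|).
\]
For \(n\ge3\), \(\phi_i\) and \(\sigma_i\) are themselves stationary and centered.
\item[(R2)] For \(n=3\), there are functions \(\Psi_{ij}\) and skew-symmetric fields \(\Sigma_{ij}\) with stationary, centered, square-integrable gradients such that
\[
        Q_{ij}:=a\nabla\Psi_{ij}+(a\phi_i-\sigma_i)e_j=c_{ij}+\dv\Sigma_{ij},
        \qquad c_{ij}:=\E Q_{ij}.
\]
The field \(\Sigma_{ij}\) satisfies \eqref{eq:gauge} with \(Q=Q_{ij}\), and
\[
        \norm{[(\Psi_{ij},\Sigma_{ij})](x)}_m\lesssim\la x\ra^{1/2}.
\]
\item[(R3)] For every deterministic Schwartz vector field \(F\),
\[
        \norm{\int F\cdot\nabla\phi_i\dd x}_m\lesssim\norm{F}_{L^2}.
\]
\end{itemize}
For (R1) and (R2), see Duerinckx and Otto \cite[Section~2, Proposition~2.2]{DO}, which builds on \cite{GNO,BFFO}.
For (R3), see Josien and Otto \cite[Proposition~4.1]{JO}.

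We use the following elementary fact.
Let the random variables \(X_{\ell,k}\ge0\), indexed by \(\ell\in\{1,2,4,\dots\}\) and \(k\in\mathbb Z^n\), have uniformly bounded moments of every order.
If \(\delta m>n+1\), then \(\sum_{\ell,k}(\ell+|k|)^{-\delta m}X_{\ell,k}^m\) has finite expectation.
Thus, almost surely,
\begin{equation}\label{eq:as}
        X_{\ell,k}\le C_\delta(\ell+|k|)^\delta
        \qquad\text{for all }\ell,\ k\text{ and }\delta>0.
\end{equation}
By (R1) and Lemma~\ref{lem:sup}, this applies to the supremum of \((|\phi_i|+|\sigma_i|)/\log^{1/2}(2+|k|)\) over the unit cube centered at \(k\).
Hence \eqref{eq:first} holds, and \(a\) is of order \(2\).

Let \(n=3\).
The computation \eqref{eq:symmetry} is valid for stationary fields and gives \eqref{eq:c}.
It suffices to verify \eqref{eq:second} and \eqref{eq:second-bound} for dyadic \(\ell\).
Let \(\varrho\in C_c^\infty(B_1)\) have integral one, put \(\varrho_\ell:=\ell^{-3}\varrho(\cdot/\ell)\), and define
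\begin{gather*}
        \psi_{ij}:=\Psi_{ij}-\Psi_{ij}*\varrho_\ell,
        \qquad
        \tau_{ij}:=\Sigma_{ij}-\Sigma_{ij}*\varrho_\ell,
        \qquad
        b_{ij}:=\dv(\Sigma_{ij}*\varrho_\ell)-a\nabla(\Psi_{ij}*\varrho_\ell),\\
        \zeta_i:=e^{\ell^2\Delta}\phi_i,
        \qquad
        \eta_i:=-\int_0^{\ell^2}\nabla e^{s\Delta}\phi_i\dd s.
\end{gather*}
These fields satisfy \eqref{eq:second}.
They are stationary, since the first three depend on \(\Psi_{ij}\) and \(\Sigma_{ij}\) only through their gradients.
We may therefore estimate them on \(B_1\).
By (R1), (R2) and Lemma~\ref{lem:sup}, with the derivatives in \(b_{ij}\) placed on \(\varrho_\ell\),
\begin{equation}\label{eq:psi-moment}
        \norm{\sup_{B_1}\bigl(|\psi_{ij}|+|\tau_{ij}|+\ell|b_{ij}|\bigr)}_m\lesssim\ell^{1/2}.
\end{equation}
Applying (R3) to derivatives of the heat kernel and using the Sobolev embedding on \(B_1\), we have
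\[
        \norm{\sup_{B_1}|\nabla^ke^{s\Delta}\phi_i|}_m\lesssim s^{-1/4-k/2}
        \qquad(s\ge1,\ k=1,2).
\]
For \(s\le1\) and \(k=1\), the same quantity is \(O(s^{-1/2})\), by the moment bounds for the local suprema of \(\phi_i\).
The mean ergodic theorem gives \(e^{s\Delta}\phi_i\to\E\phi_i=0\) as \(s\to\infty\), so that
\[
        \zeta_i=-\int_{\ell^2}^\infty\Delta e^{s\Delta}\phi_i\dd s.
\]
Consequently,
\begin{equation}\label{eq:eta-moment}
        \norm{\sup_{B_1}\bigl(|\eta_i|+\ell|\zeta_i|\bigr)}_m
        \lesssim1+\int_1^{\ell^2}s^{-3/4}\dd s+\ell\int_{\ell^2}^\infty s^{-5/4}\dd s
        \lesssim\ell^{1/2}.
\end{equation}
Stationarity and \eqref{eq:as}--\eqref{eq:eta-moment} yield \eqref{eq:second-bound} with \(\theta=5/2\).
\end{proof}

Part (ii) applies to any stationary ergodic medium for which (R1)--(R3) hold.

\subsection{Weighted estimates for a positive free wave}

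Averages of plane waves are the test functions of \cite{YZ,Zhou2,ISW}.
We need a bounded one, since the solution need not vanish outside the homogenized light cone.
Define
\begin{equation*}
        V(t,x):=\frac1{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}\frac{\dd\omega}{1+(t-x\cdot\omega)^2}.
\end{equation*}
This function solves \(\partial_t^2V=\Delta V\), is even in \(t\), and satisfies \(0<V\le1=V(0,0)\).
Every derivative of \((1+s^2)^{-1}\) is bounded by a multiple of \((1+s^2)^{-1}\).
Hence
\begin{equation}\label{eq:V-self}
        |\partial_{t,x}^\alpha V|\lesssim_\alpha V.
\end{equation}
For \(t\ge0\), we introduce the weights
\begin{equation*}
        \Omega(t,x):=\la t+|x|\ra^{-(n-1)/2}\la t-|x|\ra^{-n-1},
        \qquad
        W(t,x):=\sum_{\lambda\le1}\lambda^2\,\Omega(\lambda t,\lambda x),
\end{equation*}
where \(\lambda\) runs over powers of two.
Both \(V(t,\cdot)\) and \(W(t,\cdot)\) are \(1\)-admissible, uniformly in \(t\).
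For \(p\ge\pK(n)\), set
\begin{equation}\label{eq:kappa}
        \kappa:=\max\left\{\frac n{p'}-\frac{n-1}2,\ \frac{n+1}{p'}-2\right\}.
\end{equation}
The second entry is nonnegative in this range, so \(\kappa\ge0\).

\begin{lemma}\label{lem:free}
For \(t\ge0\) and \(|\alpha|\ge1\), we have \(|\partial_{t,x}^\alpha V|\lesssim_\alpha W\).
Moreover, let \(p\ge\pK(n)\), \(S\ge2\), and \(D:=[0,S]\times B_{C_1S}\) with a fixed \(C_1>0\).
Then
\begin{equation}\label{eq:free-norm}
        \norm{W}_{L^{p'}(D)}+S^{-1}\norm{V}_{L^{p'}(D)}\lesssim S^\kappa(\log S)^2.
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
        (1+s^2)^{-1}=\operatorname{Re}\int_0^\infty e^{-\nu+i\nu s}\dd\nu,
\]
and insert a dyadic partition of unity \(1=\sum_\lambda\beta(\nu/\lambda)\) with \(\supp\beta\subset[1/2,2]\).
The term with index \(\lambda\) in \(\partial^\alpha V\) is the real part of
\begin{equation}\label{eq:piece}
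        \lambda^{1+|\alpha|}\int\beta(\nu)\nu^{|\alpha|}e^{-\lambda\nu}e^{i\nu\lambda t}
        \int_{\mathbb S^{n-1}}P_\alpha(\omega)e^{-i\nu\lambda x\cdot\omega}\dd\omega\dd\nu,
\end{equation}
where \(P_\alpha\) is a polynomial.
For \(|y|\ge1/2\), stationary phase \cite[Chapter~VIII]{Stein} gives
\[
        \int_{\mathbb S^{n-1}}P_\alpha(\omega)e^{-iy\cdot\omega}\dd\omega
        =\sum_\pm e^{\pm i|y|}s_\pm(y),
        \qquad
        |\nabla^ks_\pm(y)|\lesssim|y|^{-(n-1)/2-k}.
\]
We use this formula when \(\lambda|x|\ge1\), and the smoothness of the spherical integral otherwise.
Repeated integration by parts in \(\nu\) bounds \eqref{eq:piece} by
\[
        C_N\lambda^{1+|\alpha|}e^{-\lambda/4}\la\lambda x\ra^{-(n-1)/2}\la\lambda t-\lambda|x|\ra^{-N}
\]
for every \(N\).
Since \(\la t+|x|\ra\lesssim\la x\ra\la t-|x|\ra\), this is \(O\bigl(\lambda^{1+|\alpha|}e^{-\lambda/4}\Omega(\lambda t,\lambda x)\bigr)\).
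The terms with \(\lambda>1\) add up to \(O(\Omega(t,x))\).
Thus \(|\partial^\alpha V|\lesssim W\) for \(|\alpha|\ge1\), and
\[
        V\lesssim\sum_{\lambda\le1}\lambda\,\Omega(\lambda t,\lambda x).
\]

We turn to \eqref{eq:free-norm}.
If \(\lambda\le1/S\), then \(\norm{\Omega(\lambda\,\cdot)}_{L^{p'}(D)}\lesssim S^{(n+1)/p'}\).
If \(1/S\le\lambda\le1\), we use
\[
        \int_{\R^n}\Omega(t,x)^{p'}\dd x\lesssim\la t\ra^{(n-1)(1-p'/2)}
\]
and obtain
\[
        \norm{\Omega(\lambda\,\cdot)}_{L^{p'}(D)}
        \lesssim\lambda^{-(n+1)/p'}(\lambda S)^{\kappa_0}\log S,
        \qquad
        \kappa_0:=\max\left\{0,\frac n{p'}-\frac{n-1}2\right\}.
\]
A power of \(\lambda\) attains its maximum on \([1/S,1]\) at an endpoint.
Hence, for \(j=1,2\),
\[
        \sum_{\lambda\le1}\lambda^j\norm{\Omega(\lambda\,\cdot)}_{L^{p'}(D)}
        \lesssim\bigl(S^{\kappa_0}+S^{(n+1)/p'-j}\bigr)(\log S)^2.
\]
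Since \(\kappa_0\le\kappa\), this proves \eqref{eq:free-norm}.
\end{proof}

\section{Finite-time blow-up}\label{sec:blowup}

In this section the assumptions of Theorem~\ref{thm:main} are in force, and the data are supported in \(\{|x|\le\rho\}\).
Put
\begin{equation*}
        C_0:=\rho+\sqrt\Lambda,
        \qquad
        I:=\int_{\R^n}u_1\dd x,
        \qquad
        m(T):=\int_0^T\int_{\R^n}|u|^p\dd x\dd t.
\end{equation*}
By \eqref{eq:support}, \(u\) vanishes for \(|x|>C_0T\) when \(0\le t\le T\) and \(T\ge1\).

Let \(T<T_m\).
Suppose that \(\Phi\in C^2([0,T];H^1_{\rm loc})\), that \(L\Phi\) is locally bounded, and that
\[
        \Phi(T)=\partial_t\Phi(T)=\partial_t\Phi(0)=0.
\]
Since \(u(t)\in H^1\) has compact support, pairing \eqref{eq:main} with \(\Phi\) gives
\begin{equation}\label{eq:weak}
        \int_{\R^n}u_1\Phi(0)\dd x+\int_0^T\int_{\R^n}|u|^p\Phi\dd x\dd t
        =\int_0^T\int_{\R^n}u\,(\partial_t^2+L)\Phi\dd x\dd t.
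\end{equation}
Fix a smooth \(\chi_0:[0,\infty)\to[0,1]\) that equals one on \([0,1/2]\) and zero on \([1,\infty)\).
Set \(\chi:=\chi_0^k\) with an integer \(k\ge2p'\), so that \(|\chi''|\lesssim\chi^{1/p}\).

\subsection{Integral upper bounds from test functions}

The first estimate is the one behind Kato's exponent.
Let
\begin{equation*}
        \gamma_0:=n+1-2p',
        \qquad
        J_T:=\int_0^T\int_{\R^n}|u|^p\chi(t/T)\dd x\dd t.
\end{equation*}
Note that \(\gamma_0<0\) exactly when \(p<\pK(n)\).

\begin{lemma}\label{lem:upper}
For \(1\le T<T_m\),
\begin{equation}\label{eq:kato}
        |I+J_T|\lesssim T^{\gamma_0/p'}J_T^{1/p}.
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
        I+\tfrac12m(T/2)\le CT^{\gamma_0}.
\end{equation}
\end{lemma}

\begin{proof}
Take \(\Phi=\chi(t/T)\) in \eqref{eq:weak}.
By H\"older's inequality on \([0,T]\times B_{C_0T}\), the right-hand side is \(O(T^{-2+(n+1)/p'}J_T^{1/p})\).
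This is \eqref{eq:kato}.
Young's inequality and \(J_T\ge m(T/2)\) give \eqref{eq:upper}.
\end{proof}

\subsection{Pointwise bounds for the corrected wave}

For \(\ell\ge2\), define
\begin{equation*}
        v_\ell(t,x):=V\!\left(\frac t\ell,\frac{\bar a^{-1/2}x}\ell\right),
        \qquad
        w_\ell(t,x):=W\!\left(\frac t\ell,\frac{\bar a^{-1/2}x}\ell\right),
\end{equation*}
and
\begin{equation*}
        U_\ell(t):=v_\ell(t)+\phi_i\partial_iv_\ell(t)+Z_\ell[v_\ell(t)].
\end{equation*}
By linearity and \eqref{eq:resolvent}, \(U_\ell\) is smooth in \(t\) with values in \(H^1_{\rm loc}\), and \(\partial_t\) commutes with \(Z_\ell\).
Since \(V\) is even in \(t\), we have \(\partial_tU_\ell(0)=0\).

\begin{lemma}\label{lem:wave}
Let \(\delta>0\).
On the region \(0\le t\le\ell^\theta\), \(|x|\le C_0\ell^\theta\),
\begin{align}
        |U_\ell-v_\ell|&\lesssim\ell^{-1/2}v_\ell,\label{eq:U-close}\\
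        |\partial_tU_\ell|&\lesssim\ell^{-1}w_\ell,\label{eq:U-t}\\
        |(\partial_t^2+L)U_\ell|&\lesssim\ell^{-1-\theta+\delta}w_\ell.\label{eq:U-res}
\end{align}
In particular, there is \(\ell_0\ge2\) such that \(v_\ell/2\le U_\ell\le2v_\ell\) on this region for \(\ell\ge\ell_0\).
\end{lemma}

\begin{proof}
On this region \(\ell+|x|\lesssim\ell^3\).
The growth factors in \eqref{eq:first} and Proposition~\ref{prop:Z} are therefore bounded by an arbitrarily small power of \(\ell\).

The weight \(v_\ell(t,\cdot)\) is \(\ell\)-admissible.
By \eqref{eq:V-self} and Proposition~\ref{prop:Z},
\[
        |\phi_i\partial_iv_\ell|+|Z_\ell[v_\ell]|
        \lesssim\bigl(\ell^{-1+\delta}+\ell^{1-\theta+\delta}\bigr)v_\ell.
\]
Since \(\theta\ge2\), the choice \(\delta=1/2\) gives \eqref{eq:U-close}.

The weight \(w_\ell(t,\cdot)\) is also \(\ell\)-admissible.
Lemma~\ref{lem:free} gives \(\ell^{|\alpha|}|\partial^\alpha v_\ell|\lesssim w_\ell\) for \(1\le|\alpha|\le6\).
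Proposition~\ref{prop:Z} then yields
\begin{equation}\label{eq:Zj}
        |Z_\ell[\partial_t^jv_\ell]|\lesssim\ell^{-j+1-\theta+\delta}w_\ell
        \qquad(j=0,1,2).
\end{equation}
The case \(j=1\), together with the bounds for \(\partial_tv_\ell\) and \(\phi_i\partial_i\partial_tv_\ell\), proves \eqref{eq:U-t}.
Finally, \((\partial_t^2+\bar L)v_\ell=0\), so \eqref{eq:intertwine} gives
\[
        (\partial_t^2+L)U_\ell=Z_\ell[\partial_t^2v_\ell]-\ell^{-2}Z_\ell[v_\ell].
\]
Now \eqref{eq:U-res} follows from \eqref{eq:Zj} with \(j=0,2\).
\end{proof}

We use \(U_\ell\) as a test function up to time \(\ell^\theta\).
Define
\begin{equation*}
        N_\ell:=\int_{\R^n}u_1U_\ell(0)\dd x
        +\int_0^{\ell^\theta}\int_{\R^n}|u|^p\chi(t/\ell^\theta)U_\ell\dd x\dd t
\end{equation*}
and, for \(p\ge\pK(n)\),
\begin{equation}\label{eq:mu}
        \mu:=\frac{\gamma_0}{p'}+(\theta-1)(\kappa-1).
\end{equation}

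\begin{lemma}\label{lem:two-times}
Let \(p\ge\pK(n)\), \(\ell\ge\ell_0\), and \(\ell^\theta<T_m\).
For every \(\delta>0\),
\begin{equation}\label{eq:N-upper}
        |N_\ell|\lesssim\ell^{\mu+\delta}m(\ell^\theta)^{1/p}.
\end{equation}
Moreover, with constants \(c,C>0\) depending on the data only through \(\rho\),
\begin{equation}\label{eq:N-lower}
        N_\ell\ge I+c\,m(\ell)-C\ell^{-1/2}\norm{u_1}_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
Put \(T:=\ell^\theta\) and \(S:=T/\ell\), and take \(\Phi=\chi(t/T)U_\ell\) in \eqref{eq:weak}.
The left-hand side is \(N_\ell\).
On the support of \(u\), Lemma~\ref{lem:wave} gives
\begin{align*}
        |(\partial_t^2+L)\Phi|
        &\lesssim|(\partial_t^2+L)U_\ell|+T^{-1}|\partial_tU_\ell|+T^{-2}|U_\ell|\\
        &\lesssim\ell^{-1-\theta+\delta/2}\bigl(w_\ell+S^{-1}v_\ell\bigr),
\end{align*}
since \(T^{-1}\ell^{-1}=T^{-2}S=\ell^{-1-\theta}\).
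After rescaling, \eqref{eq:free-norm} shows that the \(L^{p'}\) norm of the last expression on \([0,T]\times B_{C_0T}\) is at most a constant times
\[
        \ell^{-1-\theta+\delta/2+(n+1)/p'}S^\kappa(\log S)^2\lesssim\ell^{\mu+\delta}.
\]
H\"older's inequality proves \eqref{eq:N-upper}.

For \(|x|\le\rho\), we have \(|v_\ell(0,x)-1|\lesssim\ell^{-1}\), and so \(|U_\ell(0,x)-1|\lesssim\ell^{-1/2}\) by \eqref{eq:U-close}.
This controls the first term of \(N_\ell\).
The integrand in the second term is nonnegative.
For \(0\le t\le\ell\) and \(|x|\le C_0\ell\), we have \(\chi(t/T)=1\) and \(U_\ell\ge v_\ell/2\gtrsim1\).
Hence the second term is at least \(c\,m(\ell)\), and \eqref{eq:N-lower} follows.
\end{proof}

\subsection{Iteration of the upper bound}

For \(p\ge\pK(n)\), define
\begin{equation}\label{eq:recursion}
        \gamma_{j+1}:=\mu+\frac\theta p\gamma_j\qquad(j\ge0).
\end{equation}

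\begin{lemma}\label{lem:exponents}
If \(\pK(n)\le p<p_*(n,\theta)\), then \(\gamma_j<0\) for some \(j\ge1\).
Moreover, \(\mu<0\).
\end{lemma}

\begin{proof}
Let \(d:=p(1-\kappa)-\gamma_0\).
By \eqref{eq:kappa},
\begin{equation}\label{eq:d}
        d=\min\left\{\frac{2+(n+1)p-(n-1)p^2}{2(p-1)},\ \frac{p\,(n-(n-2)p)}{p-1}\right\}.
\end{equation}
This is positive because \(p<\pS(n)\) and \(p<n/(n-2)\).
From \eqref{eq:mu} and \eqref{eq:recursion}, we have \(\gamma_1-\gamma_0=-(\theta-1)d/p\).
Therefore
\[
        \gamma_j=\gamma_0-\frac{(\theta-1)d}p\sum_{i=0}^{j-1}\left(\frac\theta p\right)^i.
\]

\noindent\underline{(i) The case \(p\le\theta\)}:
The series diverges, so \(\gamma_j\to-\infty\).

\noindent\underline{(ii) The case \(p>\theta\)}:
Here \(2<p<n/(n-2)\), so \(n\le3\).
In these dimensions the minimum in \eqref{eq:d} is the first entry.
A direct calculation gives
\[
        (p-\theta)\lim_{j\to\infty}\gamma_j
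        =(p-\theta)\gamma_0-(\theta-1)d
        =\frac{(n-1)(\theta+1)}2\,p-(n\theta+1),
\]
which is negative by \eqref{eq:pstar}.

In both cases, let \(j\) be the first index with \(\gamma_j<0\).
Since \(\gamma_0\ge0\), we have \(j\ge1\) and \(\mu=\gamma_j-\theta\gamma_{j-1}/p<0\).
\end{proof}

From now on, \(j\) denotes the first index with \(\gamma_j<0\).
For \(p<\pK(n)\), this means \(j=0\).
Put
\[
        M(\ell):=|I|+m(\ell).
\]

\begin{lemma}\label{lem:iteration}
Assume one of the following conditions:
\begin{itemize}
\item[(a)] \(T_m=\infty\) and \(m(T)\to\infty\) as \(T\to\infty\);
\item[(b)] \((u_0,u_1)=\varepsilon(f,g)\) with \(\int g\dd x>0\).
\end{itemize}
Then there is \(\ell_1\ge\ell_0\) such that
\begin{equation}\label{eq:decay}
        M(\ell)\lesssim\ell^{\gamma_j/2}
        \qquad\text{whenever }\ell\ge\ell_1\text{ and }2\ell^{\theta^j}<T_m.
\end{equation}
In case \textup{(b)}, \(\ell_1\) and the implicit constant are independent of \(\varepsilon\).
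\end{lemma}

\begin{proof}
In case (a), choose \(\ell_1\) so that \(m(\ell_1)\) is much larger than \(\norm{u_1}_{L^1}\).
In case (b), choose it so that \(C\ell_1^{-1/2}\norm{g}_{L^1}\le\frac12\int g\dd x\), with \(C\) as in \eqref{eq:N-lower}.
In either case, \eqref{eq:upper} gives
\begin{equation}\label{eq:start}
        M(\ell)\lesssim\ell^{\gamma_0}\qquad(\ell\ge\ell_1,\ 2\ell<T_m).
\end{equation}
This suffices if \(j=0\).

Otherwise \(p\ge\pK(n)\), and \eqref{eq:N-lower} gives \(N_\ell\gtrsim M(\ell)\) for \(\ell\ge\ell_1\).
Combining this with \eqref{eq:N-upper}, we obtain
\begin{equation}\label{eq:step}
        M(\ell)\lesssim\ell^{\mu+\delta}M(\ell^\theta)^{1/p}
        \qquad(\ell\ge\ell_1,\ \ell^\theta<T_m).
\end{equation}
By \eqref{eq:recursion}, \eqref{eq:start} and \eqref{eq:step}, induction on \(i\) shows that, for every \(\delta>0\),
\[
        M(\ell)\lesssim_{i,\delta}\ell^{\gamma_i+\delta}
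        \qquad(\ell\ge\ell_1,\ 2\ell^{\theta^i}<T_m).
\]
Take \(i=j\) and \(\delta=|\gamma_j|/2\).
\end{proof}

\subsection{Nonexistence of global solutions and the lifespan}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(i)}]
Let \(T_m=\infty\).
If \(m\) were unbounded, \eqref{eq:decay} would give \(m(\ell)\to0\), a contradiction.
Thus \(|u|^p\) is integrable on \((0,\infty)\times\R^n\).

If \(p<\pK(n)\), then \(\gamma_0<0\), and \eqref{eq:balance} follows by letting \(T\to\infty\) in \eqref{eq:kato}.

Let \(p\ge\pK(n)\).
By Lemma~\ref{lem:wave}, the function \(\chi(t/\ell^\theta)U_\ell\) takes values in \([0,2]\) on the support of \(u\), and it converges pointwise to one as \(\ell\to\infty\).
By dominated convergence,
\[
        N_\ell\longrightarrow I+\int_0^\infty\int_{\R^n}|u|^p\dd x\dd t.
\]
Since \(\mu<0\) and \(m\) is bounded, \eqref{eq:N-upper} shows that this limit is zero.
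This proves \eqref{eq:balance}.

If in addition \(I\ge0\), then \eqref{eq:balance} forces \(u=0\), so the data vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(ii)}]
By part (i), \(T_m<\infty\).
Define \(\ell\) by \(4\ell^{\theta^j}=T_m\).
If \(\ell<\ell_1\), then \(T_m\) is bounded independently of \(\varepsilon\).
Otherwise \eqref{eq:decay} gives
\[
        \varepsilon\int_{\R^n}g\dd x\le M(\ell)\lesssim\ell^{\gamma_j/2}.
\]
Hence \(T_m\lesssim\varepsilon^{-K}\) with \(K=2\theta^j/|\gamma_j|\).
\end{proof}

\appendix
\section{Proof of local well-posedness}\label{app:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We realize \(L\) as the nonnegative self-adjoint operator with form domain \(H^1\).
For \(F\in C([0,T];L^2)\), the solution of \(\partial_t^2u+Lu=F\) with data \((u_0,u_1)\) is
\[
        u(t)=\cos(t\sqrt L)u_0+\frac{\sin(t\sqrt L)}{\sqrt L}u_1
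        +\int_0^t\frac{\sin((t-s)\sqrt L)}{\sqrt L}F(s)\dd s.
\]
By the spectral theorem, \(u\in C([0,T];H^1)\cap C^1([0,T];L^2)\cap C^2([0,T];H^{-1})\).
For \(T\le1\),
\[
        \sup_{0\le t\le T}\bigl(\norm{u(t)}_{H^1}+\norm{\partial_tu(t)}_{L^2}\bigr)
        \lesssim\norm{u_0}_{H^1}+\norm{u_1}_{L^2}+\norm{F}_{L^1(0,T;L^2)}.
\]
The assumption on \(p\) gives \(H^1\subset L^{2p}\), and hence
\[
        \bigl\||u|^p-|\widetilde u|^p\bigr\|_{L^2}
        \lesssim\bigl(\norm{u}_{H^1}+\norm{\widetilde u}_{H^1}\bigr)^{p-1}\norm{u-\widetilde u}_{H^1}.
\]
The Picard iterates therefore converge on an interval whose length depends only on the norm of the data.
Uniqueness follows from Gronwall's inequality.
Restarting the solution gives the maximal interval and the blow-up alternative.

For \eqref{eq:support}, put \(h(s):=\min\{1,\max\{s,0\}\}\) and \(\vartheta(t,x):=h(|x|-\rho-\sqrt\Lambda\,t)\).
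Then \(\partial_t\vartheta+\sqrt\Lambda\,|\nabla\vartheta|=0\) almost everywhere, and solutions of the linear equation satisfy
\[
        \int\vartheta\bigl((\partial_tu)^2+a\nabla u\cdot\nabla u\bigr)\dd x\,\Big|_0^t
        \le2\int_0^t\int\vartheta F\,\partial_tu\dd x\dd s.
\]
This follows by differentiation when \(u\in C^1([0,T];H^1)\cap C^2([0,T];L^2)\), and by density in general.
If the data and \(F\) vanish where \(\vartheta>0\), then \(\partial_tu\), and therefore \(u\), vanishes there.
Thus every Picard iterate satisfies \eqref{eq:support}, and so does the limit.
The same argument applies after each restart.
\end{proof}

\end{document}
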